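# Waiting-times and returns in high-frequency financial data: the exact limit of tests of independence

Claude

*Autonomous unpublished manuscript*

## Abstract

In tick-by-tick data, waiting times and returns both have memory, so the usual chi-square test of their independence is not justified. We determine how much significance N trades can provide when the memory is unrestricted. For a coupled continuous-time random walk with chi-square noncentrality 2λ log N, the greatest power of a valid test at level c/N tends to min{1, c(1−1/λ)₊}. One explicit statistic attains this limit for all c and λ, and it is valid in finite samples. For λ > 1 it reaches half the smallest level accessible to the time-shift test. It also gives asymptotically the smallest possible p-value in a class of models with long memory and seasonality.

## 1 Introduction

The record of a traded stock is a sequence of waiting times $\tau_n$ and log-returns $\xi_n$. In the continuous-time random walk (CTRW) of Montroll and Weiss [1], applied to markets in Ref. [2], the pairs $(\xi_n,\tau_n)$ are independent and identically distributed (i.i.d.). The walk is called *decoupled* if their joint density factorises.

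Raberto, Scalas and Mainardi [3] examined 55,559 General Electric trades of October 1999 and rejected decoupling at the 1% level by means of a contingency table (for coupled models, see also Refs. [4,5]). They also found a slowly decaying autocorrelation in $|\xi_n|$ and a daily cycle in $\tau_n$. These two findings put the test itself in question, because unrelated sequences with memory can produce a large chi-square statistic. Corrections are known under assumptions on the memory [6,7]. Here we make no such assumption.

Let $X_n$ be the class of $\tau_n$ and $Y_n$ the class of $\xi_n$, for $n=1,\dots,N$, in a table with $a\ge2$ and $b\ge2$ classes. The null hypothesis is

$$H_0:\quad X \text{ and } Y \text{ are independent sequences, and } Y \text{ is stationary.}\tag{1.1}$$

The waiting times may thus have any trend or seasonality. We write $H_0^{s}$ for the smaller hypothesis in which $X$ is stationary too. A *test* is a function $\Phi$ of the sample with values in $[0,1]$, the probability of rejection. It has *level* $\alpha$ if $\mathbb E\Phi\le\alpha$ under every law of the hypothesis.

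The closest earlier work is the time-shift test of Harris [8], developed by Yuan and Shou [9]. It pairs the central $N-2r$ values of $X$ with the shifts of $Y$ by $-r,\dots,r$. If $k$ of these pairings score at least as high as the true one, then $k/(r+1)$ is a valid p-value under $H_0$. Liang et al. [10] bound the false-positive rate of related procedures, with an inflation factor under stationarity and additive terms under mixing. Ryabko [11] and Yao [12] proved that no test is consistent for all ergodic processes. Yao and Zhou [13] obtained a consistent shift test when the two processes share no nontrivial eigenvalue. We know of no earlier determination of the best attainable power.

For a joint law $\pi$ of the classes, with marginals $p$ and $q$, the strength of the coupling is measured by

$$\varepsilon(\pi)^2=\sum_{x,y}\frac{(\pi_{xy}-p_xq_y)^2}{p_xq_y}.\tag{1.2}$$

For two words $u,v$ of length $m$, Pearson's statistic is $T(u,v)=m\,\varepsilon(\hat\pi)^2$. Here $\hat\pi$ is the empirical law of the pairs $(u_i,v_i)$, and empty classes are omitted. There are $D=(a-1)(b-1)$ degrees of freedom.

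Our aim is to find the strongest conclusion that any valid test can draw. For a CTRW with $N\varepsilon^2>2\log N$, we show that the smallest level at which the coupling is reliably detected is asymptotically

$$\alpha^*=\frac{1}{N-2\varepsilon^{-2}\log N}.\tag{1.3}$$

The optimality statements concern levels of order $1/N$. At a fixed level such as 5%, other valid tests may be more sensitive to weak coupling than ours. No new market data are analysed.

## 2 Theoretical analysis

We begin with the statistic. For $N\ge4$ put

$$t=2\log N+(D+1)\log\log N,\qquad S=N-\lceil N/\log N\rceil .$$

For a lag $1\le s\le S$, let $m=N-s$. We pair the first or last $m$ waiting times with the first or last $m$ returns:

$$\begin{aligned}A_s&=T(X_{s+1:N},Y_{s+1:N}),& B_s&=T(X_{1:m},Y_{s+1:N}),\\ A'_s&=T(X_{1:m},Y_{1:m}),& B'_s&=T(X_{s+1:N},Y_{1:m}).\end{aligned}\tag{2.1}$$

The $A$'s are correctly aligned and the $B$'s are not. Let $R$ be the first $s$ with $A_s\le\max(t,B_s)$, and let $R=S+1$ if there is none. Roughly, $R$ counts the trades that can be discarded before the coupling ceases to be visible. Define

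$$W=\begin{cases}R&\text{if } B'_s\le\max(t,A'_s)\text{ for all }1\le s\le S,\\ 0&\text{otherwise.}\end{cases}\tag{2.2}$$

**Theorem 1.** *Under $H_0$, $\mathbb EW\le1$. Hence $\min(1,1/W)$ is a valid p-value, and $\Phi^*=\min(1,\alpha W)$ has level $\alpha$. Conversely, every test of level $\alpha$ for $H_0$ satisfies $\Phi\le N\alpha$ at every sample.*

In current terminology $W$ is an e-value [14], and $\Phi^*$ is the randomised Markov test [15]. The proof is a variable-length version of the counting argument of Harris [8].

*Proof.* Extend $Y$ to a stationary sequence independent of $X$. Let an index $j$ denote quantities computed from $(X_{1:N},Y_{j+1:j+N})$. Under $H_0$ all the $W_j$ have the same law.

The last $m$ returns of sample $j$ are the first $m$ returns of sample $j+s$. Therefore

$$A_{s,j}=B'_{s,j+s},\qquad B_{s,j}=A'_{s,j+s}.$$

If $1\le s<W_j$, then $A_{s,j}>\max(t,B_{s,j})$. This says that $B'_{s,j+s}>\max(t,A'_{s,j+s})$, so $W_{j+s}=0$. The intervals $[j,j+W_j)$ are thus disjoint, and $\sum_{j=1}^{n}W_j\le n+N$. Taking expectations and letting $n\to\infty$ gives $\mathbb EW\le1$. The claim about the p-value is Markov's inequality.

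For the converse, fix a sample $(x,y)$. Let $X=x$, and let $Y$ repeat $y$ periodically with a uniform random phase. This law satisfies $H_0$ and produces $(x,y)$ with probability at least $1/N$. Hence $\Phi(x,y)/N\le\alpha$. ∎

We now turn to the coupled CTRW. Let $P_N$ be the law of $N$ i.i.d. pairs with distribution $\pi=\pi_N$, whose marginal probabilities are all at least a fixed $\kappa>0$. Write $\varepsilon=\varepsilon(\pi_N)$ and assume

$$\frac{N\varepsilon^2}{2\log N}\to\lambda\in[0,\infty].\tag{2.3}$$

Set $\rho=1-1/\lambda$ for $\lambda>1$, and $\rho=0$ for $\lambda\le1$.

**Theorem 2.** *Assume Eq. (2.3), and let $N\alpha_N\to c\in[0,\infty)$.*

*(a) Under $P_N$, $W/N\to\rho$ in probability.*

*(b) Any tests $\Phi_N$ of level $\alpha_N$ for $H_0^{s}$ satisfy*

$$\limsup_{N\to\infty}\mathbb E_{P_N}\Phi_N\le\min(1,c\rho).\tag{2.4}$$

By (a) and bounded convergence, $\Phi^*$ attains Eq. (2.4) without knowledge of $\pi_N$ or $\lambda$. If $c\rho>1$, the non-randomised test $W\ge1/\alpha_N$ already has power tending to one. This is the precise meaning of Eq. (1.3). Since $\Phi^*$ is valid for $H_0$ and the bound holds for $H_0^{s}$, allowing non-stationary waiting times costs nothing.

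The proofs use three standard inequalities.

- *Freedman's inequality* [16]. Let a martingale $\mathcal M$ start at zero and have increments bounded by $C$ and predictable variance $\mathcal V$. Then $\Pr(\mathcal M_m\ge x,\ \mathcal V_m\le v)\le\exp[-x^2/(2v+2Cx)]$.
- *Bounded differences* [17]. Let $Z$ be a function of independent variables that changes by at most $c_i$ when the $i$th is changed. Then $\mathbb Ee^{u(Z-\mathbb EZ)}\le e^{u^2\sum c_i^2/8}$ and $\Pr(|Z-\mathbb EZ|>x)\le2e^{-2x^2/\sum c_i^2}$.
- *Gaussian concentration* [17]. An $\ell$-Lipschitz function of a Gaussian vector with covariance $\Sigma$ deviates from its mean by more than $x$ with probability at most $2\exp[-x^2/(2\ell^2\|\Sigma\|)]$.

We also use that $\pi\mapsto\varepsilon(\pi)$ is Lipschitz on laws with marginals bounded away from zero, being the norm of a smooth vector function there.

*Proof of (a).* Let $\mathcal E$ be the event that, for every $m\le N$, each cell count of the first $m$ pairs is within $\sqrt N(\log N)^{1/4}$ of its mean. Kolmogorov's maximal inequality gives $P_N(\mathcal E)\to1$. By subtraction, twice this bound holds for the last $m$ pairs. On $\mathcal E$, for large $N$, this has two consequences.

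First, for $m\ge N/\log N$, the marginal frequencies in the first and last $m$ ticks are within $N^{-1/3}$ of $p$ and $q$. Second, for fixed $\delta>0$ and uniformly in $m\ge\delta N$,

$$\sqrt{A_s}=\sqrt m\,\varepsilon+O\big((\log N)^{1/4}\big).\tag{2.5}$$

Next we show that

$$P_N\big(B_s\le t\text{ and }B'_s\le t\text{ for all }s\le S\big)\to1.\tag{2.6}$$

Define vectors $u(x)_i=(1_{x=i}-p_i)/\sqrt{p_i}$ and $v(y)_j=(1_{y=j}-q_j)/\sqrt{q_j}$, and put

$$Z_s=m^{-1/2}\sum_{n=1}^m u(X_n)\otimes v(Y_{n+s}).$$

This vector lies in the $D$-dimensional space $\mathcal H=(\sqrt p)^\perp\otimes(\sqrt q)^\perp$. For the table defining $B_s$ we have

$$\frac{\hat\pi_{ij}-\hat p_i\hat q_j}{\sqrt{p_iq_j}}=\frac{(Z_s)_{ij}}{\sqrt m}-\frac{(\hat p_i-p_i)(\hat q_j-q_j)}{\sqrt{p_iq_j}}.$$

On $\mathcal E$ it follows that $\sqrt{B_s}\le(1+O(N^{-1/3}))(\|Z_s\|+O(N^{-1/6}))$. For large $N$, therefore, $B_s>t$ implies $\|Z_s\|^2\ge t-1$.

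Take a $t^{-1/2}$-net of the unit sphere of $\mathcal H$ with at most $(3\sqrt t)^D$ points. If $\|Z_s\|^2\ge t-1$, some $w$ in the net satisfies

$$\langle w,Z_s\rangle\ge\Big(1-\frac1{2t}\Big)\sqrt{t-1}\ge\sqrt{t-2}.$$

For fixed $w$, the terms $\langle w,u(X_n)\otimes v(Y_{n+s})\rangle$ are martingale differences bounded by $1/\kappa$. The filtration at step $n$ is generated by the pairs up to tick $n+s$. Indeed, at step $n$ the value $X_n$ is already known and $Y_{n+s}$ is independent of the past.

The conditional variance of the $n$th term is a bounded function $\sigma_w^2(X_n)$. The covariances of $u$ and $v$ are the projections on $(\sqrt p)^\perp$ and $(\sqrt q)^\perp$, so $\sum_xp_x\sigma_w^2(x)=1$. On $\mathcal E$ the predictable variance is thus at most $m(1+O(N^{-1/3}))$. Freedman's inequality gives

$$P_N\big(\mathcal E,\ \langle w,Z_s\rangle\ge\sqrt{t-2}\big)=O(e^{-t/2}).$$

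Summing over $w$ and $s$ yields $O(Nt^{D/2}e^{-t/2})=O((\log N)^{-1/2})$. Exchanging the roles of $X$ and $Y$ gives the same bound for $B'_s$. This proves Eq. (2.6).

On the event in Eq. (2.6), $W$ is the first $s$ with $A_s\le t$, or $S+1$ if there is none. Recall that $t\sim2\log N$.

If $\rho>0$, fix $0<\delta<\rho$. For $s\le(\rho-\delta)N$ we have $m/N\ge1/\lambda+\delta$, so Eqs. (2.3) and (2.5) give $A_s>t$. Hence $W\ge(\rho-\delta)N$.

If $\rho<1$, fix $0<\delta<1-\rho$ and take $s=\lceil(\rho+\delta)N\rceil$. Since $\lambda(1-\rho-\delta)<1$, the same equations give $A_s\le t$, so $W\le s$. Finally, $0\le W\le N$ always. ∎

Part (b) requires independent sequences that imitate the coupled walk as often as possible. Random phases are used for such counterexamples in Refs. [8,11]. The additional idea here is to couple one periodic sequence to the other at many lags. The lags are spaced so that, when one of them is aligned, the others cannot be detected in the observed window. We prove this with a truncated second moment, as in sparse signal detection [18].

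*Proof of (b).* Suppose first that $\lambda=\infty$. Draw a sample from $P_N$ and repeat its two words periodically, with independent uniform phases. Given the words, this law satisfies $H_0^s$. With probability $1/N$ the phases agree, and the result is a cyclic rotation of the sample, which again has law $P_N$. Hence $\mathbb E_{P_N}\Phi_N\le N\alpha_N$, as required.

Now let $\lambda<\infty$, so that $\varepsilon^2=O(\log N/N)$. We may assume $\varepsilon>0$, since otherwise $P_N$ belongs to $H_0^s$. Write

$$\pi_{xy}=p_xq_y\,[1+\varepsilon h(x,y)].$$

Then $h$ has mean zero in each argument separately, $\sum p_xq_yh^2=1$, and $|h|\le1/\kappa$.

*Step 1: construction.* Fix $\theta\in(\rho,1)$ and $\eta>0$, and note that $\lambda(1-\theta)<1$. Put

$$J=\lceil\eta N\rceil,\qquad L=\lceil\theta N\rceil+J,\qquad K=\lceil2/\theta\rceil,\qquad M=KL\ge2N.$$

Constants below may depend on $\theta$ and $\eta$, and indices are taken modulo $M$. For $0\le k<K$ choose the lag $l_k=kL+j_k$, where the $j_k$ are independent and uniform on $\{0,\dots,J-1\}$.

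Let $\tilde X_1,\dots,\tilde X_M$ be i.i.d. with law $p$, independent of the lags. Given all these, draw the $\tilde Y_i$ independently with probabilities

$$q_y\Big[1+\varepsilon\sum_{k=0}^{K-1}h(\tilde X_{i+l_k},y)\Big].$$

For large $N$ these sum to one and are at least $q_y/2$. Finally, observe $X_n=\tilde X_{n+U}$ and $Y_n=\tilde Y_{n+V}$, with $U,V$ independent uniform phases. Given $(\tilde X,\tilde Y)$ this law satisfies $H_0^s$, so the overall rejection probability is at most $\alpha_N$.

The event that $U-V$ is one of the $K$ distinct lags has probability $K/M=1/L$. Let $Q_N$ be the law of the sample given this event. Then

$$\mathbb E_{Q_N}\Phi_N\le L\alpha_N\to c(\theta+\eta).\tag{2.7}$$

By cyclic symmetry we may compute $Q_N$ assuming $U-V=l_0$. Thus $X_1,\dots,X_M$ are i.i.d. with law $p$, and only those with index in $I=\{1,\dots,N\}$ are observed. The $Y_n$, $n\in I$, are conditionally independent with probabilities

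$$q_y\Big[1+\varepsilon h(X_n,y)+\varepsilon\sum_{k=1}^{K-1}h(X_{n+d_k},y)\Big],\qquad d_k=l_k-l_0.\tag{2.8}$$

Given $j_0$, the $d_k$ are independent. Each is uniform on $J$ consecutive integers in $(\theta N,M-\theta N)$. For such a lag $d$, because $M\ge2N$,

$$m_d:=\#\{n\in I:\ n+d\in I\}\le(1-\theta)N.\tag{2.9}$$

It suffices to prove that $Q_N-P_N\to0$ in total variation. Then Eq. (2.4) follows from Eq. (2.7) on letting $\theta\downarrow\rho$ and $\eta\downarrow0$.

We shall remove the last sum in Eq. (2.8), using the following identity for product laws $\mu,\nu,\nu'$:

$$\mathbb E_\mu\Big[\frac{\nu}{\mu}\frac{\nu'}{\mu}\Big]=\prod_n\Big(1+\sum_y\frac{(\nu_n(y)-\mu_n(y))(\nu'_n(y)-\mu_n(y))}{\mu_n(y)}\Big).\tag{2.10}$$

*Step 2: terms outside the window.* Fix the lags and the observed word $x=X_{1:N}$. Let $\mu$ be the product law obtained from Eq. (2.8) by keeping only the terms with $n+d_k\in I$. Let $\varepsilon q_yg_n(y)$ be the omitted part. The true conditional law of $Y$ is a mixture over the unobserved values of $X$. By Eq. (2.10), its chi-square divergence from $\mu$ is

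$$\mathbb E\prod_n(1+z_n)-1,\qquad z_n=\varepsilon^2\sum_y\frac{q_y^2\,g_n(y)g'_n(y)}{\mu_n(y)},$$

where $g'_n$ uses an independent copy of the unobserved values.

We have $\mathbb Ez_n=0$, because $h$ is centred in $x$. Each of the at most $2M$ unobserved variables enters at most $K$ of the $z_n$, and $z_n=O(\varepsilon^2)$. Since $0\le1+z_n\le e^{z_n}$, the bounded differences inequality gives

$$\mathbb E\prod_n(1+z_n)\le e^{O(N\varepsilon^4)}\to1.$$

Dropping these terms therefore changes the law by $o(1)$ in total variation, uniformly in $x$ and the lags.

*Step 3: terms inside the window.* Put $f_{d,n}(y)=1_{n+d\in I}\,h(x_{n+d},y)$ and $\langle f,f'\rangle=\sum_yq_yf(y)f'(y)$. Call $x$ *regular* if, for all distinct residues $d,d'$,

$$\Big|\sum_{n\in I}\langle f_{d,n},f_{d',n}\rangle\Big|\le N^{2/3},\qquad \sum_{n\in I}\langle f_{d,n},f_{d,n}\rangle\le m_d+N^{2/3}.\tag{2.11}$$

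For i.i.d. $X$ these sums have means $0$ and $m_d$, and each $X_i$ enters at most two summands. By bounded differences and a union bound over the $M^2$ pairs, $X$ is regular with probability tending to one.

Fix a regular $x$, the value $j_0$, an index $1\le k<K$, and the lags $d_1,\dots,d_{k-1}$. Now let $\mu$ be the product law containing the terms inside the window for the lags $0,d_1,\dots,d_{k-1}$. Let $\nu_d$ contain, in addition, those for the lag $d$:

$$\nu_{d,n}(y)=\mu_n(y)+\varepsilon q_yf_{d,n}(y).$$

Here $d$ ranges over the $J$ possible values of $d_k$. Write $\Lambda_d=\nu_d/\mu$. Since $\mu_n(y)=q_y(1+O(\varepsilon))$, Eqs. (2.10) and (2.11) give, for $d\ne d'$,

$$\mathbb E_\mu\Lambda_d\Lambda_{d'}\le\exp\big[\varepsilon^2N^{2/3}+O(N\varepsilon^3)\big]=1+o(1).\tag{2.12}$$

Under $\nu_d$, $\log\Lambda_d$ is a sum of $N$ independent terms of size $O(\varepsilon)$, so its variance is $O(\log N)$. Use the expansion $(1+w)\log(1+w)=w+w^2/2+O(w^3)$ together with Eqs. (2.9) and (2.11). The mean is then

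$$\frac{\varepsilon^2}{2}\sum_n\langle f_{d,n},f_{d,n}\rangle+O(N\varepsilon^3)\le\big[\lambda(1-\theta)+o(1)\big]\log N.$$

Choose $\gamma$ with $\lambda(1-\theta)<\gamma<1$. Chebyshev's inequality gives $\nu_d(\Lambda_d>N^\gamma)=O(1/\log N)$.

Let $\bar\Lambda=J^{-1}\sum_d\Lambda_d1_{\Lambda_d\le N^\gamma}$. Then $\mathbb E_\mu\bar\Lambda\to1$, and Eq. (2.12) gives

$$\mathbb E_\mu\bar\Lambda^2\le N^\gamma/J+1+o(1)\to1.$$

Thus $\bar\Lambda\to1$ in $L^1(\mu)$. The truncated part has mean $o(1)$. Consequently $J^{-1}\sum_d\nu_d$ is within $o(1)$ of $\mu$ in total variation, uniformly in everything we fixed.

Apply this for $k=K-1,\dots,1$ in turn. By convexity and the triangle inequality, all the extra lags are removed at a total cost $o(1)$. What remains is the conditional law of $Y$ given $X=x$ under $P_N$. The law of $X_{1:N}$ is the same under $P_N$ and $Q_N$, which completes the proof. ∎

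The bound does not depend on admitting exactly periodic sequences. Mix the law of $N$ consecutive values of a stationary sequence with a small multiple of the uniform law. The result is the law of $N$ values of a stationary Markov chain of order $N-1$ with positive transition probabilities. By continuity, a test valid for independent mixing Markov chains of all finite orders is valid for $H_0^s$, and so obeys Eq. (2.4).

We can now compare $W$ with the test of Refs. [8,9].

**Proposition 3.** *In the setting of Theorem 2, let $\lambda>1$ and $0<c<2/\rho$. The time-shift test at level $\alpha_N$ has power tending to zero, for any score function and any deterministic radii $r=r_N$.*

*Proof.* Rejection is possible only if $r+1\ge1/\alpha_N$, and also $2r<N$. This settles $\lambda=\infty$, where $c<2$.

For finite $\lambda$, a test that can reject uses at most $(1-2/c+o(1))N$ values of $X$. Let $\Lambda$ be the likelihood ratio of the data it uses, relative to i.i.d. pairs with law $p\otimes q$. It is the product of $1+\varepsilon h(X_n,Y_n)$ over those ticks. As in Step 3, $\log\Lambda$ has variance $O(\log N)$ under $P_N$, and mean at most $[\lambda(1-2/c)+o(1)]\log N$.

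Since $c<2/\rho$, we can choose $\gamma\in(0,1)$ with $\gamma>\lambda(1-2/c)$. The power is then at most $P_N(\Lambda>N^\gamma)+N^\gamma\alpha_N\to0$. ∎

For $1/\rho<c<2/\rho$, therefore, the power of the test $W\ge1/\alpha_N$ tends to one, while that of the time-shift test tends to zero. In Markov-chain tests, Besag and Clifford [19] obtain an exact level by placing the observation at a random position in the comparison window. The statistic $W$ needs neither randomisation nor a choice of window.

The next result covers coupled sequences that have both kinds of memory reported in Ref. [3]. Let $G_n$ be a stationary Gaussian vector sequence with $\|\mathrm{Cov}(G_0,G_s)\|=O(s^{-\gamma})$ for some $\gamma\in(0,1)$. Let

$$X_n=F_n(G_n),\qquad Y_n=F'(G_n),$$

where the maps are measurable and $F_n$ is periodic in $n$. This includes log-normal volatility with long memory and seasonal waiting times. Let $\pi^{(s)}$ be the law of $(X_n,Y_{n+s})$ averaged over one period. These laws have common marginals, which we assume positive.

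**Theorem 4.** *If $\varepsilon(\pi^{(0)})>\sup_{s\ne0}\varepsilon(\pi^{(s)})$, then $W=S+1$ with probability tending to one. Hence the p-value $1/W$ is asymptotic to $1/N$, the least value allowed by Theorem 1.*

*Proof.* We claim that, uniformly in $s\le S$ and in probability, the four tables of Eq. (2.1) approach their population values. These are $\pi^{(0)}$ for $A_s$ and $A'_s$, $\pi^{(s)}$ for $B_s$, and $\pi^{(-s)}$ for $B'_s$.

Fix $\delta>0$. Approximate the finitely many class indicators by Lipschitz functions with values in $[0,1]$, so that the sum $e$ of the absolute errors has $\mathbb Ee(G_0)\le\delta$. The sequence $G$ is ergodic, because its covariances tend to zero. Apply the ergodic theorem forwards from tick $1$ and backwards from tick $N$. With probability tending to one, the averages of $e(G_n)$ over the first and last $m$ ticks are at most $2\delta$ for all $m\ge N/\log N$. The approximation thus changes every cell frequency, and its expectation, by $O(\delta)$.

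Each smoothed cell frequency is a Lipschitz function of $(G_1,\dots,G_N)$ with constant $O(m^{-1/2})$. The covariance matrix of this vector has norm $O(N^{1-\gamma})$. By Gaussian concentration, a deviation larger than $\delta$ has probability at most $2\exp(-C_\delta N^\gamma/\log N)$, with $C_\delta>0$. There are $O(N)$ cells in all, and incomplete periods contribute $O(1/m)$ to the expectations. This proves the claim.

With probability tending to one, it follows that $A_s>B_s$ and $A'_s>B'_s$ for all $s\le S$. Moreover $A_s\ge\tfrac12\varepsilon(\pi^{(0)})^2N/\log N>t$. Hence $W=S+1$. ∎

Finally, consider the General Electric data. The entries of Tab. 1 of Ref. [3] give a Pearson statistic of about $272$, with $10$ degrees of freedom. The nominal tail probability is of order $10^{-52}$. By Theorem 1, no p-value valid under $H_0$ can be smaller than $1/N\approx1.8\times10^{-5}$.

As a rough guide, inserting $272$ for $N\varepsilon^2$ gives $\lambda\approx12.4$, and Eq. (1.3) gives $\alpha^*\approx2.0\times10^{-5}$. The value of $W$ depends on the order of the trades and cannot be recovered from the table.

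If returns are also seasonal, one may assume stationarity only from day to day. The proof of Theorem 1 works for any state spaces and any real score $T$, so a whole day can serve as one observation. October 1999 had 21 trading days. Under this hypothesis every test of level 1% has power at most $0.21$, and no non-randomised test of that level can reject.

## 3 Summary

The independence of waiting times and returns has been studied without restrictions on their memory. The statistic $W$, built from contingency tables of the first and last trades, gives a valid test at every sample size. No valid p-value is smaller than $1/N$.

Against a coupled CTRW with noncentrality $2\lambda\log N$, the best power at level $c/N$ tends to $\min\{1,c(1-1/\lambda)_+\}$. The test based on $W$ attains this limit for every $c$ and $\lambda$, whereas for $\lambda>1$ the time-shift test needs at least twice the level. For the long-memory seasonal models of Theorem 4, the p-value $1/W$ reaches the floor $1/N$ asymptotically.
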